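\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Tripartite Matching Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
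\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
The tripartite matching theorem of Joos, Mubayi and Smith gives conditions under which a hypergraph has a conflict-free matching covering every vertex of a prescribed set. We give a short, self-contained proof, which does not rely on the conflict-free matching theorem or on any other nibble result. Two supermartingales yield an upper bound on the probability that a random greedy process chooses given edges and leaves given vertices uncovered, and the theorem follows from this bound and the local lemma.

Joos, Mubayi and Smith also state their theorem under more general conditions. We show by an example that this version needs one further hypothesis, and we prove it with that hypothesis added.
\end{abstract}

\maketitle

\section{Introduction}

By results of Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}), an almost regular uniform hypergraph with small codegrees has a matching that misses only a small proportion of the vertices. Delcourt and Postle~\cite{DP} and, independently, Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} showed that the matching can also be made to avoid a family of forbidden submatchings, called conflicts.

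Often the last few vertices have to be covered too. For a problem in generalised Ramsey theory, Bennett, Cushman, Dudek and Pra{\l}at~\cite{BCDP} achieved this with a second stage based on the Lov\'asz Local Lemma (see also~\cite{JM}). Joos, Mubayi and Smith~\cite{JMS} turned this strategy into a general theorem, which has since been applied to other colouring problems~\cite{BB,CHHSZ}. A closely related statement, which Delcourt and Postle prove by the nibble method, is used in their construction of high girth designs~\cite{DP2}.

The proof in~\cite{JMS} has two substantial parts. One is the main theorem of~\cite{GJKKL} in its version with test functions, which rests on a long analysis of a random greedy process. The other is the construction of several families of test functions, together with the verification that they can be tracked. Here we give a proof that needs neither. The only results we quote are Chernoff's bound, the local lemma and Dynkin's formula for finite Markov chains.

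\subsection{Tripartite Matching Theorem}

A \emph{conflict hypergraph} for a hypergraph $\cH$ is a family of subsets of $E(\cH)$, whose members are called \emph{conflicts}. A set of edges is \emph{$\cC$-free} if no member of $\cC$ is a subset of it, and a matching is \emph{$P$-perfect} if it covers every vertex of $P$. We work with the following data.
\begin{enumerate}[(S1)]
\item Integers $\ell\ge2$, $d,p,r\ge1$ and $q\ge0$ with $p+q\ge2$, and a real $\eps>0$.
\item Disjoint finite sets $P,Q,R$ with $d^{\eps}\le|P|\le|P\cup Q|\le\exp(d^{\eps^3})$.
\item A non-empty hypergraph $\cH_1$, each edge of which has $p$ vertices in $P$ and $q$ in $Q$.
\item A non-empty hypergraph $\cH_2$, each edge of which has one vertex in $P$ and $r$ in $R$.
\item Conflict hypergraphs $\cC$ for $\cH_1$ and $\cD$ for $\cH\coloneqq\cH_1\cup\cH_2$.
\end{enumerate}
The degree and codegree conditions in the next statement are listed in Section~\ref{sec:conditions}.

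\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{JMS}}]\label{thm:main}
For all $p,q,r,\ell$ as in (S1) there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, the following holds for all sufficiently large $d$. Suppose that (S1)--(S5), (H1)--(H4), (C1)--(C5) and (D1)--(D4) are satisfied. Then $\cH$ has a $P$-perfect $(\cC\cup\cD)$-free matching $\cM$ in which the edges of $\cM\cap\cH_2$ cover at most $d^{-\eps^4}|P|$ vertices of $P$.
\end{theorem}

As in~\cite{JMS}, we first cover most of $P$ by a matching $\cM_1\subseteq\cH_1$ and then cover the rest by random edges of $\cH_2$. Our first stage, however, makes no reference to $\cH_2$ or $\cD$. One inequality takes the place of all the test functions.

\begin{theorem}\label{thm:spread}
In the setting of Theorem~\ref{thm:main}, and assuming of the listed conditions only (H1), (H2) and (C1)--(C5), there is a random $\cC$-free matching $\cM_1\subseteq\cH_1$ such that
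\[
\PP[F\subseteq\cM_1\text{ and no vertex of }U\text{ is covered by }\cM_1]\le 8\,(\eul/d)^{|F|}\,d^{-\eps^3|U|}
\]
for all $F\subseteq\cH_1$ and $U\subseteq P$ with $|F|+|U|\le\ell\lceil d^{2\eps^3}\rceil$.
\end{theorem}

The case $Q=F=\emptyset$, $|U|=1$ already gives a conflict-free almost-perfect matching, so our argument includes a short proof that these exist.

Several of the ingredients are borrowed. Kwan, Sah, Sawhney and Simkin~\cite{KSSS} proved a bound of the same shape for the high girth triangle removal process, and combined it with high moments as we do. Other spread results appear in~\cite{GGGKKP}, for matchings without conflicts, and in~\cite{LP}, where a $d^{-1+\gamma}$-spread version of the theorem of Delcourt and Postle is deduced from that theorem. Our process is a continuous-time version (compare~\cite{Spencer}) of the one in~\cite{GJKKL}, combined with the equalising coin flips and martingale weights familiar from nibble arguments for colouring~\cite{Kahn,MR}. Removing overlaps between conflicts by random sparsification goes back to Duke, Lefmann and R\"odl~\cite{DLR} and is a key step in~\cite{DP}; we do it by the deletion argument of Krivelevich~\cite{Kriv}. The second stage, including the notions of unavoidability and of safe edges, follows~\cite{JMS}. Our contribution is the analysis of the process, outlined in Section~\ref{sec:outline}, which needs only upper bounds on numbers of conflicts.

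\subsection{Notation}

We identify a hypergraph with its edge set. The number of edges of $\cG$ containing $v$, or both $u$ and $v$, is $d_{\cG}(v)$ or $d_{\cG}(u,v)$. We write $\Delta_j(\cG)$ for the largest number of edges containing $j$ given vertices, $\Delta(\cG)=\Delta_1(\cG)$, and $\delta_U(\cG)$ and $\Delta_U(\cG)$ for the minimum and maximum degree over a vertex set $U$. The edges of size $j$ form $\cG^{(j)}$. Throughout, $k\coloneqq p+q$ and $V\coloneqq P\cup Q$. For $x\in P$, let $N_x$ be the set of edges of $\cH_2$ containing $x$, and let $d_x\coloneqq|N_x|$. Asymptotic notation refers to $d\to\infty$, with implied constants depending only on $p,q,r,\ell$.

\subsection{This paper}

Section~\ref{sec:conditions} lists the conditions of Theorem~\ref{thm:main}. Section~\ref{sec:prep} collects the probabilistic tools and states the more general Theorem~\ref{thm:general}. Theorems~\ref{thm:main} and~\ref{thm:spread} are proved in Section~\ref{sec:proof}. Section~\ref{sec:single} is needed only for Theorem~\ref{thm:general}.

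\section{Conditions for the main theorem}\label{sec:conditions}

These conditions, and their labels, are those of~\cite{JMS}.

\subsection{Degree conditions on $\cH$}
\begin{enumerate}[(H1)]
\item $(1-d^{-\eps})d\le\delta_P(\cH_1)\le\Delta(\cH_1)\le d$.
\item $\Delta_2(\cH_1)\le d^{1-\eps}$.
\item $\Delta_R(\cH_2)\le d^{\eps^4}\delta_P(\cH_2)$.
\item $d_{\cH_2}(x,v)\le d^{-\eps}\delta_P(\cH_2)$ for all $x\in P$ and $v\in R$.
\end{enumerate}

\subsection{Boundedness conditions on $\cC$}
\begin{enumerate}[(C1)]
\item Every $C\in\cC$ has $2\le|C|\le\ell$.
\item $\Delta(\cC^{(j)})\le\ell d^{j-1}$ for $2\le j\le\ell$.
\item $\Delta_{j'}(\cC^{(j)})\le d^{j-j'-\eps}$ for $2\le j'<j\le\ell$.
\item For $f\in\cH_1$ and $v\in V$, at most $d^{1-\eps}$ edges $g\ni v$ satisfy $\{f,g\}\in\cC$.
\item For disjoint $f,f'\in\cH_1$, at most $d^{1-\eps}$ edges $g$ satisfy $\{f,g\},\{f',g\}\in\cC$.
\end{enumerate}

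\subsection{Boundedness conditions on $\cD$}

For $E\subseteq\cH$, let $V_P(E)$ be the set of vertices of $P$ covered by $E\cap\cH_2$. Let $\cD^{(j_1,j_2)}$ consist of the conflicts with $j_1$ edges in $\cH_1$ and $j_2$ edges in $\cH_2$. A subscript $x$, or $x,y$, restricts a family to those $E$ for which $V_P(E)$ contains $x$, or both $x$ and $y$. The following are required for all distinct $x,y\in P$ and all $j_1\ge0$ and $j_2\ge2$.
\begin{enumerate}[(D1)]
\item Every $E\in\cD$ has $2\le|E\cap\cH_2|\le|E|\le\ell$.
\item $|\cD_x^{(j_1,j_2)}|\le d^{j_1+\eps^4}\delta_P(\cH_2)^{j_2}$.
\item Every non-empty $F\subseteq\cH_1$ lies in at most $d^{j_1-|F|-\eps}\delta_P(\cH_2)^{j_2}$ conflicts of $\cD_x^{(j_1,j_2)}$.
\item $|\cD_{x,y}^{(j_1,j_2)}|\le d^{j_1-\eps}\delta_P(\cH_2)^{j_2}$.
\end{enumerate}

Deleting conflicts preserves every condition in this paper. We may therefore assume throughout that \emph{all conflicts are matchings, and no conflict of $\cC$ contains another}.

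\section{Preparation for the Proof}\label{sec:prep}

\subsection{Two tail bounds}

Both lemmas are standard; see~\cite{ET} for the first and~\cite{JOR,KSSS} for arguments like the second. In both, $m$ is a positive integer.

\begin{lemma}\label{lem:disjoint}
Let $X$ contain each element of a finite set independently with probability $\rho$, and let $\cF$ be a family of subsets with $\sum_{F\in\cF}\rho^{|F|}\le1$. Then $X$ contains $m$ pairwise disjoint members of $\cF$ with probability at most $1/m!$.
\end{lemma}

\begin{proof}
The expected number of such $m$-sets is at most $(\sum_{F\in\cF}\rho^{|F|})^m/m!$.
\end{proof}

\begin{lemma}\label{lem:moment}
Give each element $u$ of a finite set a value $\rho_u\ge0$, and write $\rho(J)\coloneqq\prod_{u\in J}\rho_u$. Let $S$ be a random subset with $\PP[J\subseteq S]\le8\rho(J)$ whenever $|J|\le\ell m$. Let $Z=\sum_ia_i\one(J_i\subseteq S)$ be a finite sum with $a_i\ge0$ and $|J_i|\le\ell$. Suppose that $\mu_0,\mu_1>0$ satisfy
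\[
\sum_ia_i\rho(J_i)\le\mu_0\qquad\text{and}\qquad\sum_{i\colon J_i\supseteq I}a_i\rho(J_i\setminus I)\le\mu_1\quad\text{for all }I\neq\emptyset.
\]
Then $\PP[Z\ge\eul\mu]\le8\eul^{-m}$, where $\mu\coloneqq\mu_0+(\ell m)^\ell\mu_1$.
\end{lemma}

\begin{proof}
If $|B|\le\ell m$, then grouping terms by $I=J_i\cap B$ gives $\sum_ia_i\rho(J_i\setminus B)\le\mu$. Applying this to each index in turn, with $B$ the union of the earlier sets, we obtain
\[
\EE[Z^m]\le8\sum_{i_1,\dots,i_m}a_{i_1}\cdots a_{i_m}\,\rho(J_{i_1}\cup\dots\cup J_{i_m})\le8\mu^m.
\]
Now use Markov's inequality.
\end{proof}

\subsection{Drift}

Consider a Markov chain $(\xi_t)_{0\le t\le T}$ with finitely many states, a fixed initial state and transition rates that are continuous in $t$. Let $\phi(t,\xi)\ge0$ be continuously differentiable in $t$, and abbreviate $\phi(t,\xi_t)$ to $\phi(t)$. The \emph{drift} of $\phi$ is $\partial_t\phi$ plus the sum, over all transitions from the current state, of the rate of the transition times the change it causes in $\phi$. Dynkin's formula says that $\phi(t)$ minus the integral of its drift is a martingale (see~\cite[Chapter~4]{EK}). Applied to $\phi\cdot\exp(-\int_0^tc)$, it gives the following.

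\begin{lemma}\label{lem:drift}
Let $\tau\le T$ be a stopping time and let $c\colon[0,T]\to[0,\infty)$ be continuous. If the drift of $\phi$ is at most $c(t)\phi(t)$ at all times $t<\tau$, then $\EE[\phi(\tau)]\le\phi(0)\exp(\int_0^Tc)$.
\end{lemma}

\subsection{The Lov\'asz Local Lemma}

We use this immediate consequence of the asymmetric local lemma (see~\cite[Chapter~19]{MR}).

\begin{lemma}\label{lem:local}
Consider finitely many events, each determined by between $1$ and $\ell$ of a collection of independent random variables. Suppose that, for every variable, the probabilities of the events involving it sum to at most $1/(4\ell)$. Then with positive probability none of the events occurs.
\end{lemma}

\subsection{More general conditions}\label{sec:general}

Following~\cite[Section~4.3]{JMS}, define the \emph{unavoidability} of $E\subseteq\cH$ as $A(E)\coloneqq\prod_{y\in V_P(E)}d_y^{-1}$, and that of a family of sets as the sum over its members. Consider the following conditions, for all distinct $x,y\in P$, all $j_1\ge0$ and $j_2\ge1$, all $e\in\cH_2$ and all non-empty $F\subseteq\cH_1$.
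\begin{enumerate}[(E1)]
\item[(H3$'$)] $d_x\ge1$, and $\sum_{z\in P}d_{\cH_2}(z,v)/d_z\le d^{\eps^4}$ for every $v\in R$.
\item[(H4$'$)] $d_{\cH_2}(x,v)\le d^{-\eps}d_x$ for every $v\in R$.
\item Every $E\in\cD$ has $2\le|E|\le\ell$ and contains an edge of $\cH_2$.
\item $A(\cD_x^{(j_1,j_2)})\le d^{j_1+\eps^4}$.
\item $A(\{E\in\cD_x^{(j_1,j_2)}:F\subseteq E\})\le d^{j_1-|F|-\eps}$.
\item $A(\cD_{x,y}^{(j_1,j_2)})\le d^{j_1-\eps}$.
\item At most $\ell d^{j_1}$ conflicts of $\cD^{(j_1,1)}$ contain $e$.
\item If $|F|<j_1$, then at most $d^{j_1-|F|-\eps}$ conflicts of $\cD^{(j_1,1)}$ contain $F\cup\{e\}$.
\item Every $v\in V$ lies in at most $d^{1-\eps}$ edges $f\in\cH_1$ with $\{e,f\}\in\cD$.
\end{enumerate}
Conditions (H3) and (H4) imply (H3$'$) and (H4$'$). Since $A(E)\le\delta_P(\cH_2)^{-j_2}$ for $E\in\cD^{(j_1,j_2)}$, conditions (D1)--(D4) imply (E1)--(E4), and (D1) makes (E5)--(E7) vacuous. So the next statement contains Theorem~\ref{thm:main}.

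\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} remains true if (H3), (H4) and (D1)--(D4) are replaced by (H3$\,'$), (H4$\,'$) and (E1)--(E7).
\end{theorem}

In~\cite{JMS} this is asserted under (E1)--(E6) alone. However, (E7), which is the analogue of (C4), cannot be dropped.

\begin{example}
Let $(p,q,r,\ell)=(2,0,1,2)$ and let $d$ be large and even. Let $\cH_1$ be the complete graph on a set $P$ of $d+1$ vertices, and let $Q=\cC=\emptyset$. Take a set $R$ of size $d/2$ and disjoint pairs $B_v\subseteq P$ for $v\in R$. Let $\cH_2$ be the complete bipartite graph between $P$ and $R$. Let $\cD$ consist of all $\{f,xv\}$ with $f\in\cH_1$, $xv\in\cH_2$, $x\notin f$ and $f\cap B_v\neq\emptyset$.

Conditions (H1)--(H4) and (E1) are clear, and (E4) and (E6) are vacuous. Each edge of $\cH_2$ lies in at most $2d$ conflicts, which gives (E2) and (E5). Each $f\in\cH_1$ meets at most two of the pairs $B_v$, so the left side of (E3) is at most $4/d$.

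Suppose that $\cM$ is a $P$-perfect $\cD$-free matching, and let $U\subseteq P$ be the set covered by $\cM\cap\cH_2$. If $xv\in\cM\cap\cH_2$, then no edge of $\cM\cap\cH_1$ meets $B_v$, so $B_v\subseteq U$. Hence $|U|\ge2|U|$. This is impossible, because $|U|$ is odd.
\end{example}

The step affected is the count of non-matchings in~\cite[Section~5.5.3]{JMS}, which uses a codegree bound for conflicts with $j_1=j_2=1$ that (E6) does not supply. Theorem~\ref{thm:main} involves no such conflicts. In the application to coverings~\cite[Theorem~2.1]{JMS} they are copies of conflicts in $\cC^{(2)}$, so (E7) follows there from (C4).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix the constants $\Lambda\coloneqq1+\ell^2\eul^{\ell+1}$ and $\kappa\coloneqq2k+\Lambda$, and set
\[
m\coloneqq\lceil d^{2\eps^3}\rceil,\qquad s\coloneqq m^{\ell+1},\qquad T\coloneqq\log m,\qquad D\coloneqq d^{\eps^2},\qquad\omega\coloneqq m^\kappa/D.
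\]
We take $\eps_0$ small enough that $m^K=o(D)$ and $D^K=o(d^\eps)$ for each of the finitely many constants $K=K(p,q,r,\ell)$ that arise. Call an event \emph{negligible} if its probability is $\eul^{-\Omega(m)}$. Since $\log(d|V|)=o(m)$, a union of $(d|V|)^{O(1)}$ negligible events is negligible. In particular, we can take union bounds over vertices of $V$, edges of $\cH_1$, and pairs of these.

\subsection{Proof outline}\label{sec:outline}

We first pass to a random subhypergraph of degree about $D$, in which any two conflicts of $\cC$ share at most one edge. This is the only place where (H2) and (C3)--(C5) are used.

We then build a matching greedily at random. We also discard edges at random, so that every edge becomes unavailable at exactly the same rate $\kappa$, however many conflicts it lies in. This is wasteful, but it removes any need to regularise $\cC$ or to follow the numbers of partial conflicts precisely. It is enough to show that the edges chosen never remove a given edge at a rate above $\kappa$.

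The main estimate, Lemma~\ref{lem:product}, says that a product of edge weights is almost a supermartingale. The resulting bound does not depend on $\kappa$. It therefore shows, through a moment calculation, that conflicts remove each edge at a rate below a constant $\Lambda$ which does not depend on $\kappa$ either, and this is why the choice $\kappa=2k+\Lambda$ is not circular. A second supermartingale keeps the degrees under control. The same main estimate gives Theorem~\ref{thm:spread}, and a moment calculation and the local lemma then complete the matching.

\subsection{Regularising and sparsifying $\cH_1$}

At each $v\in Q$, add $d-d_{\cH_1}(v)$ distinct \emph{loops} to $\cH_1$. These are edges consisting of $v$ alone and lying in no conflict. Now every vertex of $V$ has degree between $(1-d^{-\eps})d$ and $d$, every edge has at most $k$ vertices, and (H2) and (C1)--(C5) still hold. We delete the loops from the matching at the end of the first stage, which does not affect $P$.

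An \emph{object} is a vertex of $V$ or an edge of $\cH_1$. Two objects \emph{meet} if they have a vertex in common, and are \emph{disjoint} otherwise. An \emph{obstacle} for an object $a$ is a set of edges of one of two kinds:
\begin{itemize}
\item $\{g\}$, where $g\in\cH_1$ meets $a$ (possibly $g=a$);
\item $C\setminus\{a\}$, where $a$ is an edge and $a\in C\in\cC$.
\end{itemize}
Given $\cG\subseteq\cH_1$, let $\Gamma(a)$ be the union of the obstacles for $a$ that are contained in $\cG$.

\begin{lemma}\label{lem:sparse}
There is a random $\cG\subseteq\cH_1$ such that $\PP[F\subseteq\cG]\le2(D/d)^{|F|}$ for all $F\subseteq\cH_1$, and which always has the following properties.
\begin{enumerate}[(G1)]
\item $|d_{\cG}(v)-D|\le D^{2/3}$ for every $v\in V$.
\item For every $a\in V\cup\cG$, no two obstacles for $a$ contained in $\cG$ share an edge.
\item $|\Gamma(a)\cap\Gamma(b)|\le s$ for all disjoint $a,b\in V\cup\cG$.
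\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{tangle} is a union $C\cup C'$ of distinct conflicts of $\cC$ with $|C\cap C'|\ge2$. A given vertex $v$ is covered by $O(d^{j-\eps})$ tangles of size $j$. Indeed, by (C2) there are $O(d^{|C|})$ choices for a conflict $C$ of given size covering $v$. As $C'\not\subseteq C$, there are then $O(d^{|C'\setminus C|-\eps})$ choices for $C'$ by (C3).

For disjoint objects $a$ and $b$, an \emph{$ab$-bridge} is a union $L\cup L'$ of obstacles for $a$ and for $b$ with $|L\cap L'|=1$. There are $O(d^{j-\eps})$ such bridges of size $j$. If $|L|=|L'|=1$, this follows from (H2), (C4) or (C5), according to whether the edge meets both, one or neither of $a$ and $b$. Otherwise, say $|L'|\ge2$. There are $O(d^{|L|})$ choices for $L$ and the common edge. The conflict $L'\cup\{b\}$ then has two prescribed edges, so (C3) leaves at most $d^{|L'|-1-\eps}$ choices for $L'$.

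Let $X$ contain each edge of $\cH_1$ independently with probability $D/d$. In each of the two families just counted, the expected number of members contained in $X$ is $O(D^{2\ell}d^{-\eps})\le1$. By Lemma~\ref{lem:disjoint} and Chernoff's bound, outside a negligible event the following hold for all $v\in V$ and all disjoint objects $a,b$:
\begin{itemize}
\item $|d_X(v)-D|\le D^{2/3}/2$;
\item $X$ does not contain $m$ edge-disjoint tangles that each cover $v$;
\item $X$ does not contain $m$ edge-disjoint $ab$-bridges.
\end{itemize}
Condition on this, which at most doubles any probability. Obtain $\cG$ from $X$ by deleting all edges of a maximal family of edge-disjoint tangles in $X$. Each vertex loses at most $2\ell m$ edges, so (G1) holds. By maximality, two conflicts contained in $\cG$ share at most one edge. Since conflicts are matchings, this gives (G2).

For (G3), let $B$ be the union of a maximal family of edge-disjoint $ab$-bridges in $X$, together with $b$ if $b$ is an edge. Then $|B|\le2\ell m+1$. Every $g\in\Gamma(a)\cap\Gamma(b)$ lies in obstacles $L,L'\subseteq\cG$ for $a$ and $b$ respectively. If $|L\cap L'|=1$, then $L\cup L'$ is a bridge, so it contains an edge of $B$. Otherwise the conflicts $L\cup\{a\}$ and $L'\cup\{b\}$ share two edges and hence coincide, so $b\in L$. In both cases $g$ lies in an obstacle for $a$ or $b$, within $\cG$, that contains an edge of $B$. By (G2) there are at most $2|B|$ such obstacles, and $2\ell|B|\le s$.
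\end{proof}

\subsection{The process}

Given $\cG$, we run a Markov chain for $0\le t\le T$. Its state consists of a set $\cM\subseteq\cG$ of \emph{chosen} edges and a set $\cA\subseteq\cG$ of \emph{available} edges, with $\cM=\emptyset$ and $\cA=\cG$ at time $0$. Write $\pi\coloneqq\eul^{(\kappa-1)t}/D$. There are two kinds of transition.
\begin{itemize}
\item Each $g\in\cA$ is \emph{picked} at rate $\pi$. It is added to $\cM$, and every edge for which $\cM$ now contains an obstacle (including $g$) is removed from $\cA$.
\item Each $f\in\cA$ is \emph{discarded} at rate $\max\{\kappa-\beta(f),0\}$, where $\beta(f)$ is the total rate of the picks that would remove $f$. It is removed from $\cA$, and nothing else changes.
\end{itemize}
Thus $\cM$ is always a $\cC$-free matching, and it contains no obstacle for any available edge. Note that if picking $g$ removes $f$, then $g\in\Gamma(f)$ and $f\in\Gamma(g)$.

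A vertex $v$ not covered by $\cM$ becomes covered at rate $W_v\coloneqq\pi d_{\cA}(v)$. Define the \emph{weight} of $f\in\cH_1$ by
\[
w(f)\coloneqq\begin{cases}1&\text{if }f\in\cM,\\ \eul^t\pi=\eul^{\kappa t}/D&\text{if }f\in\cA,\\ 0&\text{otherwise,}\end{cases}
\]
and note that $\pi\le\eul^t\pi\le\omega\le1$. For a set of edges $L$, let $w(L)\coloneqq\prod_{f\in L}w(f)$. For a family $\cF$ of such sets, let $w(\cF)\coloneqq\sum_{L\in\cF}w(L)$. If $\cM$ contains no member of $\cF$, then
\begin{equation}\label{eq:rate}
\text{the picks that complete a member of $\cF$ have total rate at most }\eul^{-t}w(\cF).
\end{equation}
Indeed, for each such pick $g$ there is $L\in\cF$ with $L\setminus\cM=\{g\}$, and then $w(L)=\eul^t\pi$.

Let $\cC_{-f}\coloneqq\{C\setminus\{f\}:f\in C\in\cC\}$. Say that the process is \emph{good} at time $t$ if
\[
|W_v-1|<1/2\ \text{ for all uncovered }v\in V,\qquad\text{and}\qquad w(\cC_{-f})<\Lambda\ \text{ for all }f\in\cA.
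\]
Let $\tau$ be the first time at which it is not good, or $\tau\coloneqq T$ if there is no such time. Before $\tau$, by~\eqref{eq:rate}, every $f\in\cA$ satisfies $\beta(f)\le\sum_{v\in f}W_v+w(\cC_{-f})\le\kappa$. Hence
\begin{equation}\label{eq:kappa}
\text{before $\tau$, every available edge leaves $\cA$ at total rate exactly $\kappa$.}
\end{equation}

\subsection{Analysing the process}

Probabilities and expectations below include the choice of $\cG$, and stopping times may depend on $\cG$.

\begin{lemma}\label{lem:product}
Let $F\subseteq\cH_1$ be a matching and let $U\subseteq V$ be a set of vertices not covered by $F$, with $|F|+|U|\le\ell m$. Define
\[
\phi\coloneqq w(F)\,\eul^{t|U|/2}\,\one(\cM\text{ covers no vertex of }U).
\]
Then $\EE[\phi(\tau')]\le4(\eul/d)^{|F|}$ for every stopping time $\tau'\le\tau$.
\end{lemma}

\begin{proof}
Once $\phi$ vanishes it stays zero. So fix $\cG\supseteq F$, consider a time $t<\tau$ at which $\phi>0$, and put $F'\coloneqq F\cap\cA$. We have $\partial_t\phi=(\kappa|F'|+|U|/2)\phi$.

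Say that a transition \emph{hits} $f\in F'$ if it removes $f$ from $\cA$, and hits $u\in U$ if it covers $u$. By~\eqref{eq:kappa}, each $f\in F'$ is hit at rate $\kappa$, and each $u\in U$ is hit at rate $W_u>1/2$. A transition hitting two objects $a,b\in F'\cup U$ must pick an edge of $\Gamma(a)\cap\Gamma(b)$. As $a$ and $b$ are disjoint, such transitions have total rate at most $s\omega$ by (G3). So the transitions that hit at least one object have total rate at least
\[
\kappa|F'|+|U|/2-(\ell m)^2s\omega.
\]
Each of them sends $\phi$ to zero, except that picking an edge of $F'$, which happens at rate $|F'|\pi$, gives a new value of at most $\phi/(\eul^t\pi)$. The other transitions leave $\phi$ unchanged. Therefore the drift of $\phi$ is at most $(|F|\eul^{-t}+(\ell m)^2s\omega)\phi$.

Since $T(\ell m)^2s\omega=o(1)$ and $\phi(0)=D^{-|F|}$, Lemma~\ref{lem:drift} gives $\EE[\phi(\tau')\mid\cG]\le2(\eul/D)^{|F|}$. Finally, $\PP[F\subseteq\cG]\le2(D/d)^{|F|}$.
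\end{proof}

Call a family $\cF$ of matchings \emph{dispersed} if every vertex is covered by at most $s$ of its members contained in $\cG$. Call it \emph{overloaded} if $\cM$ contains none of its members and $w(\cF)\ge\Lambda$.

\begin{lemma}\label{lem:load}
Let $\cF$ be a fixed family of non-empty matchings in $\cH_1$, each of size at most $\ell$, with at most $\ell d^j$ members of size $j$ for each $j$. Let $\tau'\le\tau$ be a stopping time. Then with probability at most $4\eul^{-m}$, the family $\cF$ is both dispersed and overloaded at time $\tau'$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $w(L_1)\cdots w(L_m)$, at time $\tau'$, over all sequences of $m$ pairwise vertex-disjoint members of $\cF$. The union of such a sequence is a matching, so Lemma~\ref{lem:product} with $U=\emptyset$ gives
\[
\EE[Z]\le4\Big(\sum_{L\in\cF}(\eul/d)^{|L|}\Big)^m\le4(\ell^2\eul^\ell)^m.
\]
Suppose that $\cF$ is dispersed and overloaded. Every member has weight at most $\omega$, and weight zero unless it is contained in $\cG$. Given $L_1,\dots,L_i$ with $i<m$, the members sharing a vertex with one of them thus have total weight at most $k\ell m\cdot s\omega\le1$. Hence $Z\ge(\Lambda-1)^m=(\ell^2\eul^{\ell+1})^m$, and we finish by Markov's inequality.
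\end{proof}

\begin{lemma}\label{lem:degree}
For each $v\in V$, the event that at time $\tau$ the vertex $v$ is uncovered and $|W_v-1|\ge1/2$ is negligible.
\end{lemma}

\begin{proof}
Fix $\cG$, write $W\coloneqq W_v$, and define
\[
z\coloneqq2m^3\eul^{-2t}(W-1),\qquad\phi\coloneqq\one(v\text{ is uncovered})\cosh z.
\]
Consider a time $t<\tau$ at which $v$ is uncovered. Transitions that cover $v$ only decrease $\phi$. Let the other transitions have rates $r_i$ and decrease $z$ by $\delta_i\ge0$. Each is a discard, or the pick of an edge $g\not\ni v$, and in the latter case the edges it removes at $v$ lie in $\Gamma(g)\cap\Gamma(v)$. So $\delta_i\le2m^3s\omega$ by (G3).

By~\eqref{eq:kappa}, each available edge at $v$ is removed at rate $\kappa$, of which exactly $W$ comes from picks covering $v$. Consequently
\[
\sum_ir_i\delta_i=2m^3\eul^{-2t}W(\kappa-W),\qquad\text{while}\qquad\partial_tz=2m^3\eul^{-2t}\big((\kappa-1)W-2(W-1)\big).
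\]
It follows that $\partial_tz-\sum_ir_i\delta_i=(W-2)z$ and $\sum_ir_i\delta_i^2\le8\kappa m^6s\omega\le1$. For $|\delta|\le1$, the inequality $\eul^{\pm\delta}\le1\pm\delta+\delta^2$ gives $\cosh(z-\delta)\le\cosh z-\delta\sinh z+\delta^2\cosh z$. The drift of $\phi$ is therefore at most
\[
(W-2)\,z\sinh z+\cosh z\le\phi,
\]
because $W<2$ and $z\sinh z\ge0$.

By (G1) we have $|z|\le1$ at time $0$, so Lemma~\ref{lem:drift} gives $\EE[\phi(\tau)]\le2\eul^T=2m$. On the event in question, $|z|\ge m^3\eul^{-2T}=m$ and so $\phi(\tau)\ge\eul^m/2$. Its probability is thus at most $4m\eul^{-m}$.
\end{proof}

\subsection{Constructing the matching}

\subsubsection{Obtaining $\cM_1$}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
By (C1) and (C2), Lemma~\ref{lem:load} applies to $\cC_{-f}$ for every $f\in\cH_1$. If $f\in\cG$, then this family is dispersed. Indeed, its members cover no vertex of $f$. If $v\notin f$, then each member in $\cG$ that covers $v$ contains an edge of $\Gamma(f)\cap\Gamma(v)$, so there are at most $s$ such members by (G2) and (G3). Also, if $f\in\cA$, then $\cM$ contains no member of $\cC_{-f}$.

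By Lemmas~\ref{lem:load} and~\ref{lem:degree}, outside a negligible event the process is therefore good at time $\tau$, which forces $\tau=T$. Condition on the process being good at time $\tau$, which at most doubles any probability, and let $\cM_1$ be the final matching without its loops.

Let $F$ and $U$ be as in the theorem. We may assume that $F$ is a matching which covers no vertex of $U$, since otherwise the probability is zero. If $F\subseteq\cM_1$ and $\cM_1$ covers no vertex of $U$, then the function in Lemma~\ref{lem:product} satisfies $\phi(\tau)=m^{|U|/2}\ge d^{\eps^3|U|}$. The bound follows by Markov's inequality.
\end{proof}

\subsubsection{Choosing $\cM_2$}\label{sec:second}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use only (H3$'$), (H4$'$) and (E1)--(E4), and we avoid all conflicts of $\cD$ with $j_2\ge2$. By (D1), this proves the theorem.

Let $\cE$ consist of the pairs of edges of $\cH_2$ that share a vertex of $R$ but not their vertex of $P$. For distinct $x,y\in P$,
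\[
A(\cE_{x,y})\le\sum_{v\in R}\frac{d_{\cH_2}(x,v)}{d_x}\cdot\frac{d_{\cH_2}(y,v)}{d_y}.
\]
Since $\sum_{v\in R}d_{\cH_2}(x,v)=rd_x$, we get $A(\cE_{x,y})\le rd^{-\eps}$ from (H4$'$) and, summing over $y$, $A(\cE_x)\le rd^{\eps^4}$ from (H3$'$). So $\cD^*\coloneqq\cE\cup\{E\in\cD:|E\cap\cH_2|\ge2\}$ satisfies (E2)--(E4) up to a factor $r+1$.

Take $\cM_1$ from Theorem~\ref{thm:spread}, and let $P'\subseteq P$ be the set of vertices it leaves uncovered. Fix $x\in P$. For each $E\in\cD_x^*$, fix in advance a vertex $y_E\in V_P(E)\setminus\{x\}$, and put
\[
J_E\coloneqq(E\cap\cH_1)\cup\{y_E\},\qquad Z_x\coloneqq\sum_{E\in\cD^*_x}A(E)\,\one(J_E\subseteq\cM_1\cup P').
\]
By Theorem~\ref{thm:spread}, Lemma~\ref{lem:moment} applies to the random subset $\cM_1\cup P'$ of $\cH_1\cup P$, with $\rho_f=\eul/d$ for edges $f$ and $\rho_y=d^{-\eps^3}$ for vertices $y$. By (E2) we may take $\mu_0=O(d^{\eps^4-\eps^3})$. We may take $\mu_1=O(d^{-\eps})$, using (E3) when $I$ contains an edge and (E4) when $I$ is a single vertex. Hence, outside a negligible event, $Z_x=O(d^{\eps^4-\eps^3})$ for all $x\in P$. Moreover $\EE|P'|\le8d^{-\eps^3}|P|$, so $|P'|\le d^{-\eps^4}|P|$ with probability $1-o(1)$. Fix an outcome $\cM_1$ with both properties.

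Form $\cM_2$ by choosing, independently for each $x\in P'$, a uniformly random edge of $N_x$. For each $E\in\cD^*$ with $E\cap\cH_1\subseteq\cM_1$ and $V_P(E)\subseteq P'$, consider the event that $E\cap\cH_2\subseteq\cM_2$. It has probability $A(E)$ and is determined by the choices at the vertices of $V_P(E)$, of which there are at most $\ell$. The events involving a given $x$ have total probability at most $Z_x=o(1)$. By Lemma~\ref{lem:local}, for some choice of $\cM_2$ none of them occurs.

Then $\cM_1\cup\cM_2$ is $(\cC\cup\cD^*)$-free. As $\cE\subseteq\cD^*$, it is a matching. It covers $P$, and $\cM_2$ covers only $|P'|\le d^{-\eps^4}|P|$ vertices of $P$.
\end{proof}

\section{Mixed conflicts: the case $j_2=1$}\label{sec:single}

We now prove Theorem~\ref{thm:general}, using the same process. For $e\in\cH_2$, let
\[
\cF_e\coloneqq\{L\subseteq\cH_1:L\cup\{e\}\in\cD\},
\]
and call $e$ \emph{safe} if $\cM$ contains no member of $\cF_e$. Let $\lambda\coloneqq\eul^{-2\Lambda-3}$.

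\begin{lemma}\label{lem:safe}
For each $x\in P$, the event that at most $\lambda d_x$ edges of $N_x$ are safe at time $\tau$ is negligible.
\end{lemma}

\begin{proof}
Let $\sigma$ be the proportion of edges of $N_x$ that are safe. We begin with two applications of Lemma~\ref{lem:moment}, both with $S=\cG$ and $\rho_f=D/d$ for all $f$.

First, fix $e\in N_x$ and $v\in V$. By (E7) for $j=1$, and by (H1) and (E6) for $j\ge2$, at most $d^{j-\eps}$ members of $\cF_e$ of size $j$ cover $v$. To bound the number of members that cover $v$ and are contained in $\cG$, we may thus take $\mu_0=1$ and, by (E6), $\mu_1=2$. Since $\eul(1+2(\ell m)^\ell)\le s$, a union bound over $v$ shows that $\cF_e$ is dispersed outside a negligible event.

Second, for $g\in\cH_1$, picking $g$ at any time decreases $\sigma$ by at most
\[
Y_g\coloneqq d_x^{-1}\sum_{e\in N_x}\ \sum_{L\in\cF_e\colon g\in L}\one(L\setminus\{g\}\subseteq\cG).
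\]
By (E3) with $F=I\cup\{g\}$, we may take $\mu_0=\mu_1=\ell D^\ell d^{-\eps}$. So, outside a negligible event,
\begin{equation}\label{eq:jump}
Y_g\le d^{-\eps/2}\quad\text{for all }g\in\cH_1.
\end{equation}

Let $\tau'$ be the minimum of $\tau$ and the first time at which
\begin{enumerate}[(i)]
\item $\cF_e$ is overloaded for at least $d^{-\ell}d_x$ edges $e\in N_x$, or
\item $\sigma\le\lambda$.
\end{enumerate}
It suffices to show that each of (i) and (ii) holds at time $\tau'$ with negligible probability, since if neither does then $\tau'=\tau$ and $\sigma>\lambda$.

By (E1) and (E5), Lemma~\ref{lem:load} applies to each $\cF_e$. The expected proportion of $e\in N_x$ for which $\cF_e$ is overloaded at time $\tau'$ is therefore $\eul^{-\Omega(m)}$, and Markov's inequality deals with (i).

For (ii), fix $\cG$ satisfying~\eqref{eq:jump} and consider a time $t<\tau'$. Let the transitions have rates $r_i$ and decrease $\sigma$ by $\delta_i\le d^{-\eps/2}$. A safe edge $e$ has $w(\cF_e)<\Lambda$ unless $\cF_e$ is overloaded, and in any case $w(\cF_e)\le|\cF_e|\le\ell^2d^{\ell-1}$. Since (i) and (ii) both fail at time $t$, we deduce from~\eqref{eq:rate} that
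\[
\sum_ir_i\delta_i\le\eul^{-t}(\Lambda\sigma+\ell^2/d)\le(\Lambda+1)\eul^{-t}\sigma.
\]
Let $\phi\coloneqq\max\{\sigma,\lambda/2\}^{-m}$. As $m\delta_i/\sigma=o(1)$, we have $(\sigma-\delta_i)^{-m}\le\sigma^{-m}(1+2m\delta_i/\sigma)$, so the drift of $\phi$ is at most $2m(\Lambda+1)\eul^{-t}\phi$. Lemma~\ref{lem:drift} gives $\EE[\phi(\tau')\mid\cG]\le\eul^{2m(\Lambda+1)}$. On the other hand, (ii) implies $\phi\ge\lambda^{-m}=\eul^{m(2\Lambda+3)}$. So, given $\cG$, it holds at time $\tau'$ with probability at most $\eul^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the matching $\cM_1$ constructed in Section~\ref{sec:first}. By Lemma~\ref{lem:safe}, outside a negligible event every $N_x$ contains at least $\lambda d_x$ safe edges, so we may require this too when fixing $\cM_1$ in Section~\ref{sec:second}. Now choose the edge at each $x\in P'$ uniformly from the safe edges of $N_x$. This avoids all conflicts with $j_2=1$. It multiplies the probability of each event considered in Section~\ref{sec:second} by at most $\lambda^{-\ell}$. Since $\lambda^{-\ell}Z_x=o(1)$, Lemma~\ref{lem:local} still applies.
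\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D.~Bal and P.~Bennett, \emph{Edge-coloring $K_{n,n}$ with no $2$-colored $C_{2k}$}, arXiv:2507.13329.

\bibitem{BCDP} P.~Bennett, R.~Cushman, A.~Dudek and P.~Pra{\l}at, \emph{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ --- so Gy\'arf\'as was right}, J. Combin. Theory Ser. B \textbf{169} (2024).

\bibitem{CHHSZ} N.~Crawford, E.~Heath, O.~Henderschedt, C.~Schwieder and S.~Zerbib, \emph{Odd Ramsey numbers of multipartite graphs and hypergraphs}, arXiv:2507.19456.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

\bibitem{DP2} M.~Delcourt and L.~Postle, \emph{Proof of the high girth existence conjecture via refined absorption}, arXiv:2401.17856.

\bibitem{DLR} R.~A.~Duke, H.~Lefmann and V.~R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms \textbf{6} (1995), 209--212.

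\bibitem{ET} P.~Erd\H{o}s and P.~Tetali, \emph{Representations of integers as the sum of $k$ terms}, Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{FR} P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J. Combin. \textbf{6} (1985), 317--326.

\bibitem{GGGKKP} A.~Ghosal, R.~Goenka, A.~Grebennikov, P.~Keevash, M.~Kwan and H.~T.~Pham, \emph{No-$(k+1)$-in-line problem for $k\ge3$}, arXiv:2607.05255.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph matchings}, J. Lond. Math. Soc. \textbf{109} (2024); arXiv:2205.05564.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski, \emph{Upper tails for subgraph counts in random graphs}, Israel J. Math. \textbf{142} (2004), 61--92.

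\bibitem{JM} F.~Joos and D.~Mubayi, \emph{Ramsey theory constructions from hypergraph matchings}, arXiv:2208.12563.

\bibitem{JMS} F.~Joos, D.~Mubayi and Z.~Smith, \emph{Conflict-free hypergraph matchings and coverings}, arXiv:2407.18144. Statements and numbering refer to the revised arXiv text.

\bibitem{Kahn} J.~Kahn, \emph{Asymptotically good list-colorings}, J. Combin. Theory Ser. A \textbf{73} (1996), 1--59.

\bibitem{Kriv} M.~Krivelevich, \emph{Bounding Ramsey numbers through large deviation inequalities}, Random Structures Algorithms \textbf{7} (1995), 145--155.

\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney and M.~Simkin, \emph{High-girth Steiner triple systems}, Ann. of Math. \textbf{200} (2024), 1059--1156.

\bibitem{LP} T.~Lesgourgues and L.~Postle, \emph{A combinatorial proof of Hilton's conjecture and beyond}, arXiv:2609.28966.

\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph colouring and the probabilistic method}, Springer, 2002.

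\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A \textbf{51} (1989), 24--42.

\bibitem{Spencer} J.~Spencer, \emph{Asymptotic packing via a branching process}, Random Structures Algorithms \textbf{7} (1995), 167--172.

\end{thebibliography}

\end{document}
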